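\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lettered}{Theorem}
\renewcommand{\thelettered}{\Alph{lettered}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cFe}{\mathcal{F}_{\emptyset}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\SG}{\operatorname{SG}}
\newcommand{\HK}{\operatorname{HK}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\nilbohrz}[1]{$\mathrm{Nil}_{#1}$--$\mathrm{Bohr}_0$}
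\newcommand{\sgd}[1]{$\mathrm{SG}_{#1}^*$}
\renewcommand{\subset}{\subseteq}
\renewcommand{\supset}{\supseteq}

\begin{document}

\title[Nil--Bohr sets and corner completion]{Nil--Bohr sets, sums with gaps and corner completion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that every \nilbohrz{d} set is \sgd{k} for $k \geq d$. This was shown by Konieczny for $k \geq 4d$, and recently by Cao and Zhao in full. Our argument completes the corner of one explicit cube in the enveloping semigroup, and does not use the nilpotent structure of that semigroup. It also applies to actions of arbitrary abelian groups and to polynomial maps.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:INT}

A set of integers can be large for a dynamical reason, because it contains the times at which an orbit comes back close to its starting point. It can also be large for a combinatorial reason, because it meets every configuration of a prescribed shape. This paper concerns the passage from the first property to the second, when the orbit lies on a nilmanifold and the configurations are sums with bounded gaps.

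The relevant classes, \nilbohrz{d} and \sgd{d}, go back to Host and Kra \cite{HK11}, who asked whether the first is contained in the second. Konieczny \cite{Kon17} showed that \nilbohrz{d} sets are \sgd{4d}, and Cao and Zhao \cite{CZ26} have now answered the question affirmatively. Our aim is a simpler proof of these results.

Both of the statements below can be read with almost no terminology. By the \emph{gaps} of a set of integers we mean the differences between its consecutive elements.

\begin{lettered}\label{thm:A}
Let $P \in \RR[x]$ have degree $d \geq 1$ and vanish at $0$. For every sequence $(n_i)_{i \geq 1}$ of integers and every $\varepsilon > 0$, some finite non-empty $\alpha \subset \NN$ with gaps at most $d$ satisfies $\lVert P(\sum_{i \in \alpha} n_i) \rVert_{\RR/\ZZ} < \varepsilon$.
\end{lettered}

\begin{lettered}\label{thm:B}
Let $\Gamma$ be a discrete cocompact subgroup of a $d$-step nilpotent Lie group $G$, let $g \in G$, and let $U \subset G/\Gamma$ be an open set containing $e\Gamma$. For every sequence $(n_i)_{i \geq 1}$ of integers, some finite non-empty $\alpha \subset \NN$ with gaps at most $d$ satisfies $g^{\sum_{i \in \alpha} n_i}\Gamma \in U$.
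\end{lettered}

Theorem \ref{thm:A} is due to Konieczny. Theorem \ref{thm:B} with gaps at most $4d$ is the main theorem of \cite{Kon17}, and the bound $d$ is that of \cite{CZ26}. No connectedness is assumed of $G$.

We prove Theorem \ref{thm:B} in Section \ref{sec:MAIN}, after two short preparatory sections. Apart from basic topology and group theory, the proof quotes two classical facts: the rationality of the lower central series (Fact \ref{fact:Malcev}) and the existence of idempotents in compact semigroups (Fact \ref{fact:EN}). Section \ref{sec:POLY}, which is not needed for Theorem \ref{thm:B}, deduces Theorem \ref{thm:A} and lowers the bound from $4d$ to $d$ in Konieczny's extension of Theorem \ref{thm:B} to polynomial maps.

\subsection{Nil--Bohr sets}

For $G$, $\Gamma$ and $g$ as in Theorem \ref{thm:B}, the map $x \mapsto gx$ of $G/\Gamma$ is a $d$-step \emph{nilrotation}. A subset of $\NN \cup \{0\}$ is \emph{\nilbohrz{d}} if it contains $\{ n \geq 0 : g^n \Gamma \in U\}$ for some such nilrotation and some open $U \ni e\Gamma$. Returns to another point $h\Gamma$ give the same class, as one sees on replacing $g$ by $h^{-1}gh$.

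\subsection{SG sets and their duals}

Write $\cS_k$ for the family of finite non-empty subsets of $\NN$ with gaps at most $k$. A sequence $(n_i)$ of positive integers gives rise to the set of \emph{sums with gaps}
\[
  \SG_k(n_i) = \{ n_\alpha : \alpha \in \cS_k \}, \qquad \text{where } n_\alpha = \sum_{i \in \alpha} n_i .
\]
A set is \emph{\sgd{k}} if it meets $\SG_k(n_i)$ for every such sequence.

\subsection{Nil--Bohr sets vs.\ SG sets}\label{sec:INT:compare}

Host and Kra proved that \sgd{d} sets are piecewise \nilbohrz{d}, in a strong sense, and asked about the opposite direction \cite[Theorem 2.10, Question 2.11]{HK11}. Since $\cS_d \subset \cS_k$ for $k \geq d$, Theorem \ref{thm:B} gives the following answer.

\begin{theorem}\label{thm:main}
If $k \geq d \geq 1$, then every \nilbohrz{d} set is \sgd{k}.
\end{theorem}

Let us compare the available proofs. Konieczny develops a theory of subsequences for maps indexed by $\cS_k$, and descends through a filtration of $G$. At each stage he solves an abelian problem by perturbing generic index sets. The observation that the effects of perturbations form a group originates there.

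Cao and Zhao work in the enveloping (Ellis) group of the nilrotation. They encode the members of $\cS_d$ as timed paths in $\{0,1\}^d$, and obtain a compact subgroup $K$ from the Stone--\v{C}ech compactification of a partial semigroup of closed paths. They conclude by means of a central filtration of the Ellis group by closed subgroups. The existence of this filtration is a separate theorem, due to Donoso \cite{Don14} and developed by Qiu and Zhao \cite{QZ19}.

We keep the first part of their plan. The group $K$ and the elements $L$, $R$ of Section \ref{sec:MAIN:perturb} are the $K$, $L_0$, $R_0$ of \cite[Section 4]{CZ26}, defined here without the encoding, and we claim no novelty for them. They reduce the theorem to the statement $RL \in K$. What is new is the proof of this statement, which we read off from one cube, obtained by cutting an interval into $d+1$ arithmetic progressions (Section \ref{sec:MAIN:final}). Consequently no filtration, commutator or quotient of the Ellis group appears, and the results of \cite{Don14, QZ19} are not needed. Nor do we quote the distality of nilrotations or the structure of their orbit closures. Nilpotence enters only through the elementary Lemma \ref{lem:HK}.

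\subsection*{Notation}

We write $\NN = \{1,2,\dots\}$ and $[N] = \{1,\dots,N\}$, and $\cFe$ for the family of all finite subsets of $\NN$. Intervals are intervals of integers, $\sd$ is the symmetric difference, and $\cl$ is the closure. The notation $n_\alpha$ is used in any abelian group, with $n_\emptyset = 0$. The integer $d \geq 1$ is fixed throughout, and ``$d$-step'' means ``of step at most $d$''.

\section{Cubes}\label{sec:CUBE}

The material of this section is standard; see \cite{HK05}, \cite{HKM10} and \cite[Appendix E]{GT10}. We prove the little that we need.

\subsection{Systems of order $d$}

Let $\Omega$ be the set of subsets of $[d+1]$, which we call \emph{vertices}. A \emph{cube} in a set $Y$ is an element of $Y^\Omega$. A \emph{parallelepiped} in an abelian group $\Lambda$ is a cube of the form
\[
  m_\omega = m + \sum_{i \in \omega} h_i \qquad (m, h_1, \dots, h_{d+1} \in \Lambda).
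\]
A \emph{$\Lambda$-system} $(X,T)$ is a compact Hausdorff space $X$ on which $\Lambda$ acts by homeomorphisms $T^m$, $m \in \Lambda$. We let $Q(X) \subset X^\Omega$ be the closure of the set of cubes $(T^{m_\omega}x)_\omega$, where $x \in X$ and $(m_\omega)$ is a parallelepiped.

\begin{definition}\label{def:order}
The system $(X,T)$ has \emph{order $d$} if every cube in $Q(X)$ which is constant away from one vertex is constant.
\end{definition}

The reflections $\omega \mapsto \omega \sd \sigma$ take parallelepipeds to parallelepipeds, so it is enough to test this at a single vertex. For transitive $\ZZ$-systems the notion is that of Host, Kra and Maass \cite{HKM10}. Their structure theorem plays no part in what follows.

\subsection{Host--Kra cubes and nilmanifolds}

Let $\Gamma$ be a discrete cocompact subgroup of a Lie group $G$. A \emph{rational prefiltration of length at most $d$} is a chain $G_\bullet$ of closed subgroups $G = G_0 \supset G_1 \supset \cdots$ such that $[G_i,G_j] \subset G_{i+j}$, the group $G_{d+1}$ is trivial, and each $\Gamma_j = \Gamma \cap G_j$ is cocompact in $G_j$. Thus $G_j = C_j \Gamma_j$ for some compact $C_j \subset G_j$.

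For $g \in G$ and $\sigma \in \Omega$, let $g^{[\sigma]}$ be the cube with entry $g$ at the vertices $\omega \supset \sigma$ and entry $e$ elsewhere. Let $H \leq G^\Omega$ be generated by all $g^{[\sigma]}$ with $g \in G_{|\sigma|}$. We write $\HK = Ho \subset (G/\Gamma)^\Omega$ for the orbit of the constant cube $o = (e\Gamma)_\omega$.

\begin{lemma}\label{lem:HK}
The set $\HK$ is compact. A cube in $\HK$ which is constant away from the vertex $[d+1]$ is constant.
\end{lemma}

\begin{proof}
List the vertices as $\sigma_1, \dots, \sigma_n$ in order of non-decreasing size. Let $H_i$ be generated by the $g^{[\sigma_j]}$ with $j \geq i$ and $g \in G_{|\sigma_j|}$, so that $H_1 = H$ and $H_{n+1}$ is trivial. Since $[g^{[\sigma]}, h^{[\tau]}] = [g,h]^{[\sigma \cup \tau]}$ and $G_{|\sigma| + |\tau|} \subset G_{|\sigma \cup \tau|}$, each $H_i$ is normal in $H$. Hence
\begin{equation}\label{eq:H}
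  H_i = G_{|\sigma_i|}^{[\sigma_i]} \, H_{i+1} = C_{|\sigma_i|}^{[\sigma_i]} \, H_{i+1} \, \Gamma_{|\sigma_i|}^{[\sigma_i]} .
\end{equation}
The last factor fixes $o$, so $H_i o$ is compact by downward induction on $i$.

Now let $x \in \HK$ be constant away from $\sigma_n = [d+1]$. After multiplying by some $g^{[\emptyset]}$, we may assume that the constant is $e\Gamma$. By \eqref{eq:H}, we can write $x = g_1^{[\sigma_1]} \cdots g_n^{[\sigma_n]} o$ with $g_i \in G_{|\sigma_i|}$. The entry of $x$ at $\sigma_i$ is $g' g_i \Gamma$, where $g'$ is a product of some of $g_1, \dots, g_{i-1}$. By induction, $g_i \in \Gamma$ for all $i < n$. As $g_n \in G_{d+1} = \{e\}$, the last entry of $x$ is $e\Gamma$ as well.
\end{proof}

The next fact is due to Mal'cev \cite{Mal51} for connected groups. For the general case see \cite{Lei05} and \cite[Section 4]{BHK05}.

\begin{fact}\label{fact:Malcev}
Let $G$ be a $d$-step nilpotent Lie group, generated by its identity component and finitely many further elements, and let $\Gamma$ be a discrete cocompact subgroup. Then the lower central series $G_0 = G_1 = G$, $G_{j+1} = [G,G_j]$ ($j \geq 1$) is a rational prefiltration of length at most $d$.
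\end{fact}

\begin{corollary}\label{cor:nil}
For $G$ and $\Gamma$ as in Fact \ref{fact:Malcev}, every nilrotation $x \mapsto gx$ of $G/\Gamma$ defines a $\ZZ$-system of order $d$.
\end{corollary}

\begin{proof}
If $m_\omega = m + \sum_{i \in \omega} h_i$ and $y \in G$, then
\[
  (g^{m_\omega} y \Gamma)_\omega = (g^{h_1})^{[\{1\}]} \cdots (g^{h_{d+1}})^{[\{d+1\}]} \, (g^m y)^{[\emptyset]} \, o \in \HK .
\]
The first part of Lemma \ref{lem:HK} gives $Q(G/\Gamma) \subset \HK$, and the second part finishes the proof.
\end{proof}

\section{Enveloping semigroups}\label{sec:ENV}

In this section $(X,T)$ is a $\Lambda$-system of order $d$.

\subsection{Basic definitions}

The space $X^X$ of all maps $X \to X$ is compact in the topology of pointwise convergence, and is a semigroup under composition. Composition is not jointly continuous, but
\begin{equation}\label{eq:cont}
  t \mapsto T^m t \quad \text{and} \quad t \mapsto tu \quad \text{are continuous for all } m \in \Lambda,\ u \in X^X .
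\end{equation}
Put
\[
  E = \cl \{ T^m : m \in \Lambda \}, \qquad
  \cQ = \cl \{ (T^{m_\omega})_\omega : (m_\omega) \text{ a parallelepiped} \} \subset E^\Omega .
\]
By \eqref{eq:cont} we have $T^m E \subset E$, and then $Eu \subset E$ for all $u \in E$. So $E$ is a semigroup, the \emph{enveloping semigroup} of the system. Parallelepipeds form a group, so the same reasoning shows that $\cQ$ is a semigroup under vertexwise composition. It has the following properties, for each $i \in [d+1]$.
\begin{enumerate}[label=(Q\arabic*)]
\item\label{Q:face} If $t \in E$, then $\cQ$ contains the cube with entry $t$ at the vertices $\omega \ni i$ and entry $\id$ elsewhere.
\item\label{Q:copy} If $v \in \cQ$, then $(v_{\omega \cup \{i\}})_\omega \in \cQ$.
\item\label{Q:corner} If $v \in \cQ$ is constant away from $\emptyset$, then $v$ is constant.
\end{enumerate}
Indeed, \ref{Q:face} and \ref{Q:copy} are clear for $t = T^m$ and $v = (T^{m_\omega})_\omega$, and they pass to limits. Property \ref{Q:corner} holds because $(v_\omega x)_\omega \in Q(X)$ for every $x \in X$.

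\subsection{Inverses}

We recall the Ellis--Numakura lemma \cite[Theorem 2.5]{HS12}.

\begin{fact}\label{fact:EN}
A non-empty compact Hausdorff semigroup in which all maps $t \mapsto tu$ are continuous contains an idempotent.
\end{fact}

The following lemma expresses the known fact that systems of order $d$ are distal (cf.\ \cite{HKM10}).

\begin{lemma}\label{lem:group}
Every non-empty closed subsemigroup $S$ of $E$ or of $E^\Omega$ contains the identity and is a group. In particular, $E$ and $\cQ$ are groups.
\end{lemma}

\begin{proof}
Let $t \in E$ be idempotent. The product of the $d+1$ cubes in \ref{Q:face} has entry $\id$ at $\emptyset$ and entry $t^{|\omega|} = t$ at every other vertex $\omega$. So $t = \id$ by \ref{Q:corner}. Thus the identity is the only idempotent of $E$, and likewise of $E^\Omega$.

For $u \in S$, the set $Su \subset S$ is a compact semigroup, so by Fact \ref{fact:EN} it contains the identity. Hence $S$ is a monoid in which every element has a left inverse, that is, a group.
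\end{proof}

\subsection{Corner completion}

By \ref{Q:copy} and Lemma \ref{lem:group}, the group $\cQ$ is mapped into itself by the difference operators
\[
  (\partial_i v)_\omega = v_{\omega \cup \{i\}}^{-1} \, v_\omega \qquad (i \in [d+1]).
\]
This gives an analogue for $\cQ$ of a familiar property of Host--Kra cube groups, namely that one entry of a cube is a word in the others \cite[Appendix E]{GT10}.

\begin{lemma}\label{lem:corner}
Let $K$ be a subgroup of $E$ and let $v \in \cQ$. If $v_\omega \in K$ for all $\omega \neq \emptyset$, then $v_\emptyset \in K$.
\end{lemma}

\begin{proof}
Replacing $v$ by $\partial_i v$ preserves both the hypothesis and the coset $K v_\emptyset$. It makes $v$ equal to $\id$ on the face $\{\omega : i \in \omega\}$, and if $v$ was equal to $\id$ on a face $\{\omega : j \in \omega\}$, then it remains so. Therefore $\partial_1 \cdots \partial_{d+1} v$ equals $\id$ away from $\emptyset$. By \ref{Q:corner} it equals $\id$ at $\emptyset$ too, so $K v_\emptyset = K$.
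\end{proof}

\section{Main results}\label{sec:MAIN}

\subsection{Dynamical version}

We prove Theorem \ref{thm:B} in the following form.

\begin{theorem}[\ref{thm:B}, dynamical version]\label{thm:dyn}
Let $(X,T)$ be a $\Lambda$-system of order $d$, and let $(n_i)_{i \geq 1}$ be a sequence in $\Lambda$. Then $\id$ belongs to
\[
  \Sigma = \cl \{ T^{n_\alpha} : \alpha \in \cS_d \} \subset E .
\]
In particular, for every $x \in X$ and every open $U \ni x$, there is $\alpha \in \cS_d$ with $T^{n_\alpha} x \in U$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:B}, assuming Theorem \ref{thm:dyn}]
Let $G'$ be generated by $g$ and the identity component of $G$. This subgroup is open, so its orbits in $G/\Gamma$ are open, and hence also closed. The orbit of $e\Gamma$ is therefore a compact nilmanifold $G'/(G' \cap \Gamma)$. By Corollary \ref{cor:nil}, the rotation by $g$ on it has order $d$, and we apply Theorem \ref{thm:dyn} at $x = e\Gamma$.
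\end{proof}

\subsection{Perturbations}\label{sec:MAIN:perturb}

Fix $(X,T)$ and $(n_i)$ as in Theorem \ref{thm:dyn}. We look for $\alpha$ among long segments of the progression $B = \{d, 2d, 3d, \dots\}$, modified in their interior.

To describe the segments, put $s_p = \sum_{1 \leq j < p} n_{jd}$, so that the sum of the $n_i$ over $B \cap [pd, rd)$ is $s_r - s_p$. Fix a non-principal ultrafilter on $\NN$. All limits below are taken along it, and they exist by compactness. Let
\[
  L = \lim_p T^{-s_p}, \qquad R = \lim_p T^{s_p} .
\]
These two elements of $E$ need not be inverse to each other.

To describe the modifications, call $\gamma \in \cFe$ \emph{admissible} if $B \sd \gamma$ has gaps at most $d$. Passing from $B$ to $B \sd \gamma$ changes the sum over a long segment by
\[
  w(\gamma) = n_{\gamma \setminus B} - n_{\gamma \cap B} .
\]
We use this notation for all $\gamma \in \cFe$, and note that $w$ is additive on disjoint unions. Let
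\[
  K_p = \cl \{ T^{w(\gamma)} : \gamma \subset (pd, \infty) \text{ admissible} \}, \qquad K = \bigcap_{p \geq 1} K_p .
\]
The sets $K_p$ decrease, and they contain $\id$ because $\emptyset$ is admissible.

\begin{lemma}\label{lem:K}
The set $K$ is a subgroup of $E$, and $LKR \subset \Sigma$.
\end{lemma}

\begin{proof}
Fix $u \in K$ and $p \geq 1$. Let $\gamma \subset (pd,\infty)$ be admissible, and let $r > p$ be any integer with $\gamma \subset (pd, rd)$. Each passage to a limit or a closure below is justified by \eqref{eq:cont}.

If $\gamma' \subset (rd, \infty)$ is admissible, then so is $\gamma \cup \gamma'$. Indeed, $B \sd (\gamma \cup \gamma')$ contains $rd$, agrees with $B \sd \gamma$ to the left of this point, and agrees with $B \sd \gamma'$ to the right. Hence $T^{w(\gamma)} K_r \subset K_p$, and in particular $T^{w(\gamma)} u \in K_p$. As $\gamma$ was arbitrary, $K_p u \subset K_p$. So $K$ is a closed semigroup, and it is a group by Lemma \ref{lem:group}.

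Next, the set $\alpha = (B \sd \gamma) \cap [pd, rd)$ contains $pd$, belongs to $\cS_d$, and has $n_\alpha = -s_p + w(\gamma) + s_r$. Thus $T^{-s_p} T^{w(\gamma)} T^{s_r} \in \Sigma$. The limit in $r$ gives $T^{-s_p} T^{w(\gamma)} R \in \Sigma$. As $\gamma$ was arbitrary and $u \in K_p$, we get $T^{-s_p} u R \in \Sigma$. Finally, the limit in $p$ gives $LuR \in \Sigma$.
\end{proof}

By \eqref{eq:cont} we have
\begin{equation}\label{eq:RL}
  RL = \lim_p \lim_q T^{s_p - s_q} .
\end{equation}
So $RL$ records the effect of deleting a long segment of $B$. Such a deletion is not admissible, but admissible perturbations can imitate it.

\begin{proposition}\label{prop:key}
The element $RL$ belongs to $K$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:dyn}, assuming Proposition \ref{prop:key}]
By Lemma \ref{lem:K}, we have $(RL)^{-1} \in K$, and hence $\id = L (RL)^{-1} R \in \Sigma$.
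\end{proof}

\subsection{Final step}\label{sec:MAIN:final}

We need a cube with $d+1$ directions. Any one of the $d-1$ non-zero residue classes modulo $d$ can bridge a hole in $B$, and these classes supply $d-1$ directions. The other two come from cutting the hole in two.

\begin{proof}[Proof of Proposition \ref{prop:key}]
For $2 \leq p < q < r$, partition the interval $I = ((p-1)d, rd)$ into the sets
\begin{gather*}
  \gamma_j = \{ i \in I : i \equiv j \bmod d \} \qquad (1 \leq j < d), \\
  \gamma_d = B \cap [pd, qd), \qquad \gamma_{d+1} = B \cap [qd, rd),
\end{gather*}
and write $\gamma_\omega = \bigcup_{j \in \omega} \gamma_j$. Since $w$ is additive, $(w(\gamma_\omega))_\omega$ is a parallelepiped. Hence
\[
  v_\omega = \lim_p \lim_q \lim_r T^{w(\gamma_\omega)}
\]
defines a cube $v \in \cQ$. Its vertices are of two kinds.

Suppose first that $\omega$ contains some $j < d$. Then $B \sd \gamma_\omega$ agrees with $B$ outside $I$, and it contains the points
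\[
  (p-1)d, \quad (p-1)d + j, \quad pd + j, \quad \dots, \quad (r-1)d + j, \quad rd .
\]
So $\gamma_\omega$ is admissible and $T^{w(\gamma_\omega)} \in K_{p-1}$. The sets $K_p$ are closed and decreasing, so $v_\omega \in K$.

The remaining vertices are $\emptyset$, $\{d\}$, $\{d+1\}$ and $\{d,d+1\}$. There $w(\gamma_\omega)$ equals $0$, $s_p - s_q$, $s_q - s_r$ and $s_p - s_r$, respectively. By \eqref{eq:RL},
\[
  v_\emptyset = \id, \qquad v_{\{d\}} = v_{\{d+1\}} = v_{\{d,d+1\}} = RL .
\]

Now consider $\partial_d v \in \cQ$. Its entries at vertices of the first kind lie in $K$. Its entries at $\{d\}$, $\{d+1\}$ and $\{d,d+1\}$ equal $\id$, and its entry at $\emptyset$ is $(RL)^{-1}$. Lemma \ref{lem:corner} gives $(RL)^{-1} \in K$, so $RL \in K$.
\end{proof}

This completes the proof of Theorems \ref{thm:dyn}, \ref{thm:B} and \ref{thm:main}.

\section{Polynomial maps}\label{sec:POLY}

\subsection{Strong version}

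Konieczny also proves versions of Theorems \ref{thm:A} and \ref{thm:B} for polynomial maps on $\cFe$ \cite[Section 2.2]{Kon17}. He derives the latter from a statement about asymptotic subsequences, designed for his induction, which we neither use nor reprove. Here both versions follow from Theorem \ref{thm:dyn}, applied to a shift system.

Let $G_\bullet$ be a rational prefiltration of length at most $d$. Following \cite{ZK14, Kon17}, polynomial maps $f \colon \cFe \to G_0$ are defined recursively. If $G_0$ is trivial, the constant map is polynomial. Otherwise, $f$ is \emph{polynomial} if for every $\beta \in \cFe$ there is a map $D_\beta f$, polynomial for the shifted prefiltration $(G_{j+1})_{j \geq 0}$, such that $f(\alpha \cup \beta) = f(\alpha) D_\beta f(\alpha)$ whenever $\alpha \cap \beta = \emptyset$.

\begin{theorem}[\ref{thm:B}, strong version]\label{thm:strong}
Let $G_\bullet$ and $\Gamma$ be as above, and let $U \subset G/\Gamma$ be an open set containing $e\Gamma$. Then there is $N$ with the following property. For every polynomial map $f \colon \cFe \to G$ with $f(\emptyset) \in \Gamma$, some $\alpha \in \cS_d$ with $\alpha \subset [N]$ satisfies $f(\alpha)\Gamma \in U$.
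\end{theorem}

\begin{proof}
Let $\Lambda$ be the free abelian group with basis $(n_i)_{i \geq 1}$. Let $X$ be the set of maps $\phi \colon \Lambda \to G/\Gamma$ which send every parallelepiped into $\HK$. By Lemma \ref{lem:HK}, $X$ is closed in $(G/\Gamma)^\Lambda$, and $\Lambda$ acts on it by $T^m \phi(x) = \phi(x + m)$. If $(\phi_\omega)_\omega \in Q(X)$, then $(\phi_\omega(x))_\omega \in \HK$ for every $x \in \Lambda$. So this system has order $d$, again by Lemma \ref{lem:HK}.

By Theorem \ref{thm:dyn}, the open sets $\{ \phi : \phi(n_\alpha) \in U \}$, $\alpha \in \cS_d$, cover the compact set $\{ \phi \in X : \phi(0) = e\Gamma \}$. Choose $N$ so that those with $\alpha \subset [N]$ already cover it. It remains to find, for a given polynomial $f$, some $\phi \in X$ with $\phi(n_\alpha) = f(\alpha)\Gamma$ for all $\alpha \in \cFe$.

We use the standard Taylor expansion
\begin{equation}\label{eq:Taylor}
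  f(\alpha) = \prod_{\gamma \subset \alpha} c_\gamma, \qquad c_\gamma \in G_{|\gamma|},
\end{equation}
in which the factors are ordered by increasing $\sum_{i \in \gamma} 2^i$. To obtain it, assume by induction on the length of the prefiltration that each $D_{\{i\}} f$ has such an expansion. Put $c_\emptyset = f(\emptyset)$, and for $\gamma \subset [i-1]$ let $c_{\gamma \cup \{i\}} \in G_{|\gamma|+1}$ be the coefficient of $D_{\{i\}} f$ at $\gamma$. Then $f(\alpha \cup \{i\}) = f(\alpha) \prod_{\gamma \subset \alpha} c_{\gamma \cup \{i\}}$ for $\alpha \subset [i-1]$, and \eqref{eq:Taylor} follows by induction on $|\alpha|$.

For $x = \sum_i x_i n_i \in \Lambda$, write $x^\gamma = \prod_{i \in \gamma} x_i$, and set
\[
  \phi(x) = \Big( \prod_{\gamma \in \cFe} c_\gamma^{\,x^\gamma} \Big) \Gamma,
\]
with the same ordering. Only finitely many factors are non-trivial, and $\phi(n_\alpha) = f(\alpha)\Gamma$. If $(m_\omega)$ is a parallelepiped, then multiplying out shows that $\omega \mapsto (m_\omega)^\gamma$ is an integer combination of the indicator functions of the faces $\{\omega : \omega \supset \sigma\}$ with $|\sigma| \leq |\gamma|$. So the factor indexed by $\gamma$ sends $(m_\omega)$ to a product of powers of cubes $c_\gamma^{[\sigma]} \in H$. As $H$ is a group, $\phi \in X$.
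\end{proof}

\begin{remark}
The bound $d$ on the gaps in Theorem \ref{thm:strong} cannot be lowered, by the first example in \cite[Section 5.3]{Kon17}. Uniform bounds of the form $\alpha \subset [N]$, without the condition $\alpha \in \cS_d$, were obtained by Bergelson and Leibman \cite{BL16}.
\end{remark}

\subsection{Proof of Theorem \ref{thm:A}}

Take $G_0 = \dots = G_d = \RR$, $G_{d+1} = \{0\}$ and $\Gamma = \ZZ$. The map $f(\alpha) = P(n_\alpha)$ is polynomial, by induction on the degree, since we may take $D_\beta f(\alpha) = P(n_\alpha + n_\beta) - P(n_\alpha)$. As $f(\emptyset) = 0$, Theorem \ref{thm:strong} applies with $U = \{ t \in \RR/\ZZ : \lVert t \rVert_{\RR/\ZZ} < \varepsilon \}$. \qed

\medskip

The same prefiltration on $\RR^m$ gives the version of Theorem \ref{thm:A} for polynomial maps $\cFe \to \RR^m/\ZZ^m$.

\begin{thebibliography}{HKM10}

\bibitem[BHK05]{BHK05}
Vitaly Bergelson, Bernard Host, and Bryna Kra.
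\newblock Multiple recurrence and nilsequences.
\newblock {\em Invent. Math.}, 160(2):261--303, 2005.
\newblock With an appendix by Imre Ruzsa.

\bibitem[BL16]{BL16}
Vitaly Bergelson and Alexander Leibman.
\newblock $\mathrm{IP}_r^*$-recurrence and nilsystems.
\newblock arXiv:1604.02489, 2016.

\bibitem[CZ26]{CZ26}
Yang Cao and Jianjie Zhao.
\newblock Nil-Bohr sets and sums with bounded gaps.
\newblock arXiv:2608.26568, 2026.

\bibitem[Don14]{Don14}
Sebasti\'an Donoso.
\newblock Enveloping semigroups of systems of order $d$.
\newblock {\em Discrete Contin. Dyn. Syst.}, 34(7):2729--2740, 2014.

\bibitem[GT10]{GT10}
Ben Green and Terence Tao.
\newblock Linear equations in primes.
\newblock {\em Ann. of Math. (2)}, 171(3):1753--1850, 2010.

\bibitem[HK05]{HK05}
Bernard Host and Bryna Kra.
\newblock Nonconventional ergodic averages and nilmanifolds.
\newblock {\em Ann. of Math. (2)}, 161(1):397--488, 2005.

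\bibitem[HK11]{HK11}
Bernard Host and Bryna Kra.
\newblock Nil-Bohr sets of integers.
\newblock {\em Ergodic Theory Dynam. Systems}, 31(1):113--142, 2011.

\bibitem[HKM10]{HKM10}
Bernard Host, Bryna Kra, and Alejandro Maass.
\newblock Nilsequences and a structure theorem for topological dynamical systems.
\newblock {\em Adv. Math.}, 224(1):103--129, 2010.

\bibitem[HS12]{HS12}
Neil Hindman and Dona Strauss.
\newblock {\em Algebra in the Stone--\v{C}ech compactification}.
\newblock Walter de Gruyter, Berlin, second edition, 2012.

\bibitem[Kon17]{Kon17}
Jakub Konieczny.
\newblock Combinatorial properties of Nil--Bohr sets.
\newblock {\em Israel J. Math.}, 220(1):333--385, 2017.
\newblock arXiv:1507.07370.

\bibitem[Lei05]{Lei05}
Alexander Leibman.
\newblock Pointwise convergence of ergodic averages for polynomial sequences of translations on a nilmanifold.
\newblock {\em Ergodic Theory Dynam. Systems}, 25(1):201--213, 2005.

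\bibitem[Mal51]{Mal51}
A.~I. Mal'cev.
\newblock On a class of homogeneous spaces.
\newblock {\em Amer. Math. Soc. Translation}, no.~39, 1951.

\bibitem[QZ19]{QZ19}
Jiahao Qiu and Jianjie Zhao.
\newblock Top-nilpotent enveloping semigroups and pro-nilsystems.
\newblock arXiv:1911.05435, 2019.

\bibitem[ZK14]{ZK14}
Pavel Zorin-Kranich.
\newblock A nilpotent IP polynomial multiple recurrence theorem.
\newblock {\em J. Anal. Math.}, 123:183--225, 2014.

\end{thebibliography}

\end{document}
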